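\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{constr}[thrm]{Construction}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{Numerical Reduction Maps via Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-effective divisor $L$ on a complex projective variety determines two fibrations: Lehmann's $L$-trivial reduction map and Eckl's pseudo-effective reduction map. We give a short algebraic proof of the existence and universal property of both. Triviality along the fibers follows from a bound on the multiplicities of divisors at a single point.
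\end{abstract}

\maketitle

\section{Introduction}

Consider a pseudo-effective divisor $L$ on a complex projective variety $X$. A reduction map contracts the moving curves on which $L$ is trivial. The difficulty is to show that $L$ is then trivial, in a suitable sense, on an entire fiber. This was done for nef divisors in \cite{8authors}. The pseudo-effective case was taken up by \cite{bdpp} and \cite{eckl}, and \cite{lehmann} established the two theorems below. Our purpose is to give them a simpler proof.

\subsection{$L$-trivial reduction map}

The first map contracts the moving curves of $L$-degree zero. We write $\nu$ for the numerical dimension.

\begin{thrm}[\cite{lehmann}, Theorem 1.1] \label{ltrivial}
Every pseudo-effective $\mathbb{R}$-Cartier divisor $L$ on a normal projective variety $X$ admits a smooth model $\phi: Y \to X$ and a fibration $\pi: Y \to Z$ with the following properties.
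\begin{enumerate}
\item If a curve $C$ through a very general point of $Y$ is not contracted by $\pi$, then $\phi^{*}L \cdot C > 0$.
\item The restriction of $\phi^{*}L$ to a general fiber $F$ has $\nu(\phi^{*}L|_{F}) = 0$.
\item Every fibration on a model of $X$ that has property (1) factors through $\pi$.
\end{enumerate}
Up to birational equivalence, $\pi$ is unique and is determined by the numerical class of $L$.
\end{thrm}

The substance of the theorem is (2). We will find a point $x \in F$ and a sum $\alpha$ of $L$-trivial curves in $F$ such that
\begin{equation} \label{key} \tag{$*$}
\mult_{x} D \leq D \cdot \alpha \qquad \textrm{for every effective integral divisor } D \textrm{ on } F.
\end{equation}
To obtain this, we travel along a chain of curves from $x$ to a point outside $D$. Each link lowers the multiplicity of $D$ by at most its intersection number with $D$. A count of jets at $x$ then turns \eqref{key} into (2).

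\subsection{Pseudo-effective reduction map}

The second map only takes into account the positive part $P_{\sigma}$ of the divisorial Zariski decomposition. It comes from the same argument, applied to a larger collection of curves.

\begin{thrm}[\cite{lehmann}, Theorem 1.3; cf.~\cite{eckl}, Proposition 4.2] \label{psef}
With $X$ and $L$ as above, there are a smooth model $\phi: Y \to X$ and a fibration $\pi: Y \to Z$ with the following properties.
\begin{enumerate}
\item The divisor $P_{\sigma}(\phi^{*}L)$ is numerically trivial on a general fiber of $\pi$.
\item The map $\pi$ factors through every fibration on a smooth model of $X$ that has property (1).
\end{enumerate}
Up to birational equivalence, $\pi$ is unique and is determined by the numerical class of $L$.
\end{thrm}

\subsection{Earlier work}

The proof in \cite{lehmann} starts from the quotient theorems of \cite{campana81} and \cite{kollar} and compares open and proper quotients by flattening. Its core is a relative triviality theorem (\cite{lehmann}, Theorem 4.2). That theorem uses the restricted numerical dimension, an infinite sequence of birational models, and an analysis of degenerate fibers on surfaces. A relative form of the cone duality of \cite{bdpp} enters as well. We use none of these results. Apart from textbook algebraic geometry, we quote only the basic properties of $P_{\sigma}$ in Proposition \ref{zariski}.

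There is also an analytic approach through foliations and positive currents, begun in \cite{eckl}. A recent version appears in \cite{caopaun}, Section 1.4 and Corollary 2.1. There one forms the foliation generated by the curves, proves that its leaves are algebraic, and shows that a closed positive current vanishing on the curves annihilates the foliation. The support theorem for currents then leads to numerical dimension zero. Our argument needs neither foliations nor currents, and it treats all fibers over a Zariski open set at once.

The individual ingredients have precedents. Enlarging a locus of chains until it stabilizes is a standard device; see \cite{campana81}, \cite{kollar} IV.4, and \cite{caopaun} Lemma 1.10. Lemma \ref{product} is a form of the product theorem of \cite{nadel} and \cite{campana91}, which \cite{hk} Section 2.2 sums along chains of rational curves to bound multiplicities. Lemma \ref{criterion} could also be deduced from the bounds on Seshadri constants of curve classes in \cite{fulger} and \cite{mx}, together with \cite{lx} Lemma 3.9. We prove each of these steps directly. Our contribution is the observation that they suffice for Theorems \ref{ltrivial} and \ref{psef}.

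\section{Background}

We work over $\mathbb{C}$, and varieties and curves are irreducible. A \emph{general} point is one outside a proper Zariski closed subset, and a \emph{very general} point is one outside a countable union of such subsets.

\subsection{Definitions}

Divisors are $\mathbb{R}$-Cartier. A \emph{model} of $X$ is a birational morphism to $X$ from a normal projective variety. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers.

Given dominant rational maps $f$ and $g$ on $X$ (or on models of $X$), we say that $g$ \emph{factors through} $f$ if $g = \psi \circ f$ for a dominant rational map $\psi$. This holds as soon as, on some dense open subset of $X$, the map $g$ is constant along the very general fiber of $f$. Indeed, the closure of the image of $(f,g)$ is then generically one-to-one, hence birational, over the target of $f$. Two maps that factor through each other are birationally equivalent.

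The volume of a $\mathbb{Q}$-divisor $B$ on a smooth projective $n$-fold is $\vol(B) = \limsup n!\, h^{0}(mB)/m^{n}$, taken over sufficiently divisible $m$. It is preserved by birational pull-back, does not decrease when an effective divisor is added, and equals $B^{n}$ when $B$ is nef (\cite{lazarsfeld}, Section 2.2.C).

We also recall that \emph{a pseudo-effective divisor $P$ with $P \cdot A^{n-1} = 0$ for an ample $A$ is numerically trivial}. For ample $H_{i}$ and $c \gg 0$ we have $0 \leq P \cdot H_{1} \cdots H_{n-1} \leq P \cdot (cA)^{n-1} = 0$. Ample classes span $N^{1}$, so for $n \geq 2$ we get $P^{2} \cdot A^{n-2} = 0$ and the Hodge index theorem applies.

\subsection{Covering Families}

\begin{defn}
A \emph{covering family} $U$ on a projective variety $X$ consists of a smooth projective morphism $p: U \to V$ of smooth varieties, whose fibers are curves, and a dominant morphism $e: U \to X$. We write $L \cdot U$ for the degree of $e^{*}L$ on a fiber of $p$. A rational map $g$ on $X$ \emph{contracts} $U$ if $g(e(u)) = g(e(u'))$ for general $(u,u') \in U \times_{V} U$.
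\end{defn}

As $U \times_{V} U$ is irreducible, this equality then holds wherever both sides are defined. We use three standard observations.

First, $L \cdot U \geq 0$ when $L$ is pseudo-effective, because a general fiber of $p$ does not map into a given effective divisor.

Second, a covering family lifts to any model $Y$ after shrinking $V$. Indeed, the indeterminacy locus of $U \dashrightarrow Y$ has codimension at least $2$, so it does not dominate $V$. Lifting affects neither degrees against pull-backs nor contraction by a given rational map. We therefore use the same name for a family on all models.

Third, every curve through a very general point of $X$ is the birational image of a fiber of a covering family. To see this, use generic smoothness and Noetherian induction to divide the Hilbert scheme of integral curves into countably many smooth strata, over each of which the curves have a simultaneous normalization. The strata that do not dominate $X$ sweep out a set contained in a countable union of proper closed subsets.

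\begin{lem} \label{translation}
Suppose that $\pi: Y \to Z$ is a fibration and $L$ is pseudo-effective on $Y$. The following are equivalent:
\begin{enumerate}
\item $L \cdot C > 0$ for every curve $C$ through a very general point that is not contracted by $\pi$.
\item $\pi$ contracts every covering family $U$ with $L \cdot U = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first and third observations show that (2) implies (1). Assume (1), and let $L \cdot U = 0$. The image of some fiber of $p$ contains a very general point of $Y$, so $\pi$ maps it to a point. Thus $\pi^{*}H \cdot U = 0$ for $H$ ample on $Z$, and $\pi$ contracts $U$.
\end{proof}

\subsection{Divisorial Zariski Decompositions}

Let $L$ be pseudo-effective and $A$ ample on a smooth projective variety. For a prime divisor $\Gamma$ set
\begin{equation*}
\sigma_{\Gamma}(L) = \lim_{\epsilon \downarrow 0} \; \inf \{ \mult_{\Gamma} D \mid 0 \leq D \equiv L + \epsilon A \},
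\end{equation*}
and put $N_{\sigma}(L) = \sum \sigma_{\Gamma}(L) \Gamma$ and $P_{\sigma}(L) = L - N_{\sigma}(L)$. Call a $\mathbb{Q}$-divisor $M$ \emph{mobile} if for some $m > 0$ the system $|mM|$ is non-empty and has no fixed component. Call a divisor \emph{movable} if its numerical class is a limit of mobile classes.

\begin{prop}[\cite{nakayama}, III.1.8, III.1.11, III.1.14, and III.5.16] \label{zariski}
In this setting:
\begin{enumerate}
\item $N_{\sigma}(L)$ is an effective divisor determined by the numerical class of $L$.
\item $P_{\sigma}(L)$ is movable, and $P_{\sigma}(L) = L$ when $L$ is movable.
\item $P_{\sigma}(\mu^{*}L) \leq \mu^{*}P_{\sigma}(L)$ for every smooth model $\mu$.
\end{enumerate}
\end{prop}

As usual, $\nu(L) = 0$ means that $L$ is pseudo-effective and $P_{\sigma}(L) \equiv 0$. Remark \ref{definitions} verifies the other common formulations directly, including the one taken as the definition in \cite{lehmann}.

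\begin{lem} \label{restriction}
Let $\pi: Y \to Z$ be a fibration with $Y$ smooth, and let $Z^{0} \subset Z$ be a smooth dense open set over which $\pi$ is smooth. A pseudo-effective divisor on $Y$ is pseudo-effective on every fiber over $Z^{0}$. A movable divisor on $Y$ is movable on a very general fiber.
\end{lem}

\begin{proof}
A line bundle with a non-zero section on $Y$ has one on a general fiber, hence on every fiber over $Z^{0}$ by semicontinuity. A base locus of codimension at least $2$ meets a general fiber in codimension at least $2$. Both claims follow by taking limits of sequences of $\mathbb{Q}$-divisors.
\end{proof}

\section{Generic Quotients}

Fix a smooth projective variety $X$ and any collection $\mathcal{N}$ of covering families. A \emph{generic quotient} by $\mathcal{N}$ is a dominant rational map that contracts every family in $\mathcal{N}$ and through which every other such map factors. This notion is unchanged by passing to a model. In this section we construct the quotient together with chains that connect its fibers.

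\begin{constr}
For a covering family $U$, let $U^{\circ} \subset U$ be the dense open set where $e$ is smooth, and put $G(U) = U^{\circ} \times_{V} U^{\circ}$. Both evaluation maps $G(U) \to X$ are smooth. Given $U_{1}, \ldots, U_{r} \in \mathcal{N}$, the fiber product
\begin{equation*}
G(U_{1}) \times_{X} \cdots \times_{X} G(U_{r}) = \{ (u_{i},u_{i}')_{i=1}^{r} \mid e_{i}(u_{i}') = e_{i+1}(u_{i+1}) \textrm{ for } i < r \}
\end{equation*}
is therefore smooth. A \emph{chain space} of type $(U_{1},\ldots,U_{r})$ is a connected component $S$ of this product; for $r = 0$ we take $S = X$. The \emph{nodes} $x_{0} = e_{1}(u_{1})$ and $x_{i} = e_{i}(u_{i}')$ are smooth, hence dominant, morphisms $S \to X$; for $r = 0$ the only node is the identity. We let $R(S) \subset X \times X$ be the closure of the image of $(x_{0},x_{r})$. It is an irreducible variety.
\end{constr}

\begin{thrm} \label{quotient}
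There are a dominant rational map $q: X \dashrightarrow Z$ to a projective variety and a chain space $S$, of some type $(U_{1},\ldots,U_{r})$, such that:
\begin{enumerate}
\item $q$ contracts every family in $\mathcal{N}$.
\item For $x,y$ in a dense open set $X^{0}$, we have $q(x) = q(y)$ if and only if $(x,y) \in R(S)$.
\item Every dominant rational map contracting $U_{1},\ldots,U_{r}$ factors through $q$.
\end{enumerate}
In particular, $q$ is a generic quotient both by $\mathcal{N}$ and by $\{ U_{1},\ldots,U_{r} \}$.
\end{thrm}

\begin{proof}
Consider the chain spaces for which $R(S)$ contains the diagonal, for instance $S = X$. Choose one for which $R = R(S)$ has the largest dimension. Write $R_{y} \subset X$ for the fiber over $y$ of the second projection $R \to X$. Over a dense open set $X^{0}$ this projection is flat with reduced fibers. Since the image of $S$ contains a dense open subset of $R$, we may also assume that $x_{0}(x_{r}^{-1}(y))$ is dense in $R_{y}$ for all $y \in X^{0}$. Define
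\begin{equation*}
q: X^{0} \to \mathrm{Hilb}(X), \qquad y \mapsto [R_{y}],
\end{equation*}
and let $Z$ be the closure of the image.

(1) Let $U \in \mathcal{N}$ and let $S'$ be any component of $S \times_{X} G(U)$. It is a chain space whose points are triples $(s,u,u')$ with $x_{r}(s) = e(u)$. With $s$ and $u$ fixed, $u'$ ranges over an irreducible curve containing $u$. Hence $S'$ contains $(s,u,u)$ whenever it contains $(s,u,u')$. The projection $S' \to S$ is smooth and thus dominant, so $R(S') \supset R$. By maximality $R(S') = R$.

As this holds for every component $S'$, we have
\begin{equation*}
x_{0}\big(x_{r}^{-1}(e(u))\big) \subset R_{e(u')} \qquad \textrm{for all } (u,u') \in G(U).
\end{equation*}
When $e(u)$ and $e(u')$ lie in $X^{0}$, taking closures gives $R_{e(u)} \subset R_{e(u')}$. Exchanging $u$ and $u'$ gives equality. Thus $q$ contracts $U$.

(2) Suppose that $g$ contracts $U_{1},\ldots,U_{r}$. Then $g \circ x_{0} = g \circ x_{1} = \cdots = g \circ x_{r}$ on a dense open subset of $S$. Consequently $g(x) = g(y)$ for every $(x,y) \in R$ at which both sides are defined. Taking $g = q$ proves one implication. Conversely, if $q(x) = q(y)$, then $x \in R_{x} = R_{y}$ because $R$ contains the diagonal.

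(3) The previous paragraph shows that, on a dense open set, $q(x) = q(y)$ implies $g(x) = g(y)$. So $g$ factors through $q$.
\end{proof}

\begin{rmk} \label{stein}
Let $Y$ be any smooth model on which $q$ is a morphism, with Stein factorization $Y \to Z' \to Z$. The fibers of a covering family are connected, so $Y \to Z'$ still contracts every family in $\mathcal{N}$. By (3), $Z' \to Z$ is birational. Thus the generic quotient is represented by a fibration on $Y$.
\end{rmk}

\section{$L$-trivial Reduction Map}

\subsection{Multiplicities and the Numerical Dimension}

Both theorems of the introduction will follow from the next statement.

\begin{thrm} \label{fibers}
Let $L$ be a pseudo-effective divisor on a smooth projective variety $Y$. Suppose that the fibration $\pi: Y \to Z$ is a generic quotient by a collection of covering families $U$ with $L \cdot U = 0$. Then $\nu(L|_{F}) = 0$ for a general fiber $F$.
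\end{thrm}

We need two lemmas. The first produces the inequality \eqref{key} and the second draws the conclusion from it.

\begin{lem}[cf.~\cite{nadel}, \cite{campana91}] \label{product}
Let $U$ be a covering family on a smooth projective variety $F$, and let $(u,u') \in G(U)$. Every effective integral divisor $D$ on $F$ satisfies
\begin{equation*}
\mult_{e(u)} D \leq \mult_{e(u')} D + D \cdot U.
\end{equation*}
\end{lem}

\begin{proof}
Let $C$ be the fiber of $p$ containing $u$ and $u'$, and let $I$ be its ideal sheaf. The equation of $D$ pulls back to a non-zero section $s$ of $M = e^{*}\mathcal{O}_{F}(D)$. Let $k$ be the order of $s$ along $C$. Choose local coordinates $v = (v_{1},\ldots,v_{m})$ on $V$ centered at $p(C)$. Their monomials of degree $k$ trivialize $I^{k}/I^{k+1}$ along all of $C$. So modulo $I^{k+1}$ we can write
\begin{equation*}
s = \sum_{|a| = k} s_{a} v^{a}, \qquad s_{a} \in H^{0}(C, M|_{C}),
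\end{equation*}
with some $s_{a} \neq 0$. This $s_{a}$ vanishes at $u$ to order at most $\deg M|_{C} = D \cdot U$. Hence
\begin{equation*}
\ord_{u}(s) \leq k + D \cdot U \leq \ord_{u'}(s) + D \cdot U.
\end{equation*}
Since $e$ is smooth at $u$ and $u'$, the orders of $s$ at these points are the multiplicities of $D$ at their images.
\end{proof}

\begin{lem} \label{criterion}
Let $F$ be a smooth projective variety of dimension $n \geq 1$. Suppose that a point $x \in F$ and a $1$-cycle $\alpha$ with integer coefficients satisfy \eqref{key}. Then $P_{\sigma}(L) \equiv 0$ for every pseudo-effective divisor $L$ on $F$ with $L \cdot \alpha = 0$.
\end{lem}

\begin{proof}
By \eqref{key}, $\alpha$ is non-negative on pseudo-effective divisors. Moreover, a section of a pseudo-effective integral divisor $B$ is determined by its jet of order $B \cdot \alpha$ at $x$. Therefore
\begin{equation} \label{jets}
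h^{0}(F,B) \leq \binom{n + B \cdot \alpha}{n} \qquad \textrm{and} \qquad \vol(B) \leq (B \cdot \alpha)^{n}.
\end{equation}
The second inequality extends to pseudo-effective $\mathbb{Q}$-divisors by homogeneity.

Fix an ample integral divisor $A$ and a rational number $t > 0$, and let $M$ be a mobile $\mathbb{Q}$-divisor. Resolving the base locus of a multiple of $M$, we write $\mu^{*}M = M' + E$ with $M'$ nef and $E$ effective and $\mu$-exceptional. Then
\begin{equation*}
\vol(M + tA) \geq (M' + t\mu^{*}A)^{n} \geq t^{n-1} M' \cdot (\mu^{*}A)^{n-1} = t^{n-1} M \cdot A^{n-1}.
\end{equation*}
Together with \eqref{jets}, this gives
\begin{equation*}
t^{n-1} M \cdot A^{n-1} \leq (M \cdot \alpha + t A \cdot \alpha)^{n}.
\end{equation*}
By continuity the last inequality holds for every movable divisor, and in particular for $P = P_{\sigma}(L)$. Since $0 \leq P \cdot \alpha \leq L \cdot \alpha = 0$, it reads $P \cdot A^{n-1} \leq t (A \cdot \alpha)^{n}$. Letting $t \to 0$, we find $P \cdot A^{n-1} = 0$, and so $P \equiv 0$.
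\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}:]
We may assume that $\dim F \geq 1$. Apply Theorem \ref{quotient} on $Y$ to obtain a chain space $S$ of type $(U_{1},\ldots,U_{r})$. Generic quotients are unique up to birational equivalence, so part (2) of that theorem holds for $\pi$. As $\pi$ contracts $U_{i}$, we have $\pi \circ e_{i} = h_{i} \circ p_{i}$ for a morphism $h_{i}: V_{i} \to Z$. Choose a smooth dense open set $Z^{0}$ over which $\pi$ and all the $h_{i}$ are smooth.

Let $z \in Z^{0}$ and $F = \pi^{-1}(z)$. Then $e_{i}^{-1}(F) \to h_{i}^{-1}(z)$ is a smooth family of curves over a smooth base. By base change, $e_{i}^{-1}(F) \to F$ is smooth at the points of $U_{i}^{\circ}$. Thus each component of $e_{i}^{-1}(F)$ meeting $U_{i}^{\circ}$ is a covering family on $F$. A chain in $S$ that starts in $F$ stays in $F$, so Lemma \ref{product} applies on $F$ to each of its links.

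The part of $Y \times_{Z} Y$ lying over $Z^{0}$ is irreducible, and by Theorem \ref{quotient} (2) its closure is $R(S)$. Hence the image of $S$ contains a dense open subset of it. For general $z$ this open subset meets $F \times F$. So there are a point $x \in F$ and a component $T$ of $x_{0}^{-1}(x)$ such that $x_{r}: T \to F$ is dominant. Let $\alpha$ be the sum of the $r$ links of a chain in $T$, pushed forward to $F$. Its numerical class on $F$ is independent of the chain because $T$ is connected, and $L|_{F} \cdot \alpha = \sum L \cdot U_{i} = 0$.

Given an effective integral divisor $D$ on $F$, choose $s \in T$ with $x_{r}(s) \notin D$. Lemma \ref{product} gives
\begin{equation*}
\mult_{x} D = \sum_{i=1}^{r} \left( \mult_{x_{i-1}(s)} D - \mult_{x_{i}(s)} D \right) \leq D \cdot \alpha.
\end{equation*}
This is \eqref{key}. The divisor $L|_{F}$ is pseudo-effective by Lemma \ref{restriction}, and Lemma \ref{criterion} finishes the proof.
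\end{proof}

\begin{rmk} \label{definitions}
The hypotheses of Lemma \ref{criterion} also yield the other forms of the condition $\nu(L) = 0$. For a fixed ample integral $A$ we have $(\lfloor mL \rfloor + A) \cdot \alpha \leq A \cdot \alpha$, so $h^{0}(F, \lfloor mL \rfloor + A)$ is bounded in $m$ by \eqref{jets}.

For the definition in \cite{lehmann}, it suffices to show that $\beta^{*}L - \epsilon E$ is not pseudo-effective for any $\epsilon > 0$, where $\beta$ is the blow-up of $x$ and $E = \beta^{-1}(x)$. This is clear if $n = 1$. If $n \geq 2$, the linear form $\beta^{*}D - aE \mapsto D \cdot \alpha - a$ is non-negative on $E$ and, by \eqref{key}, on every other prime divisor. It is negative on $\beta^{*}L - \epsilon E$.
\end{rmk}

\subsection{Construction of the Map}

\begin{proof}[Proof of Theorem \ref{ltrivial}:]
Let $\mathcal{N}$ consist of all covering families with $L \cdot U = 0$. Apply Theorem \ref{quotient} and Remark \ref{stein} on a resolution of $X$. We obtain a smooth model $\phi: Y \to X$ and a fibration $\pi: Y \to Z$ that is a generic quotient by $\mathcal{N}$.

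By Lemma \ref{translation}, a fibration on a model of $X$ has property (1) exactly when it contracts every family in $\mathcal{N}$. So (1) and (3) together restate the definition of the generic quotient. Property (2) is Theorem \ref{fibers}. Finally, the generic quotient is unique up to birational equivalence, and $\mathcal{N}$ is determined by the numerical class of $L$.
\end{proof}

\section{Pseudo-effective Reduction Map}

For a smooth model $\phi: Y \to X$ we abbreviate $P_{Y} = P_{\sigma}(\phi^{*}L)$. If $Y'$ is a smooth model of $Y$, then Proposition \ref{zariski} gives
\begin{equation} \label{monotone}
0 \leq P_{Y'} \cdot U \leq P_{Y} \cdot U
\end{equation}
for every covering family $U$. Thus a family of degree zero against the positive part on one model has degree zero on all higher models.

\begin{proof}[Proof of Theorem \ref{psef}:]
Let $\mathcal{N}$ consist of the covering families $U$ such that $P_{Y} \cdot U = 0$ on some smooth model $Y$. Let $q$ and $U_{1},\ldots,U_{r}$ be given by Theorem \ref{quotient} on a resolution of $X$. By \eqref{monotone} and Remark \ref{stein}, there is a single smooth model $Y$ on which $P_{Y} \cdot U_{i} = 0$ for all $i$ and $q$ is represented by a fibration $\pi: Y \to Z$.

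We first check (1), which is trivial unless the general fiber $F$ has dimension $d \geq 1$. Since $\pi$ is a generic quotient by $\{ U_{1},\ldots,U_{r} \}$, Theorem \ref{fibers} gives $P_{\sigma}(P_{Y}|_{F}) \equiv 0$. When $F$ is very general, $P_{Y}|_{F}$ is movable by Lemma \ref{restriction}, so $P_{Y}|_{F} \equiv 0$ by Proposition \ref{zariski} (2). Now fix $A$ ample on $Y$ and take $Z^{0}$ as in Lemma \ref{restriction}. The number $P_{Y} \cdot A^{d-1} \cdot F$ is the same for all fibers over $Z^{0}$, so it is zero. On each of these fibers $P_{Y}$ is pseudo-effective of degree zero, and hence numerically trivial.

To check (2), let $\pi': Y' \to Z'$ be a fibration on a smooth model with $P_{Y'}$ numerically trivial on a general fiber. A very general fiber $F'$ is irreducible and contains a very general point $y$ of $Y'$. Any other point of $F'$ is joined to $y$ by a curve in $F'$. This curve is the image of a fiber of a covering family $U$, and $P_{Y'} \cdot U = 0$. So $U$ belongs to $\mathcal{N}$ and is contracted by $q$. It follows that $q$, viewed as a rational map on $Y'$, is constant on $F'$ wherever it is defined. Thus $\pi$ factors through $\pi'$.

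Two fibrations satisfying (1) and (2) factor through each other, so they are birationally equivalent. By Proposition \ref{zariski} (1), both conditions involve only the numerical class of $L$.
\end{proof}

\end{document}
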